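\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\dist}{\mathrm{dist}}
\numberwithin{equation}{section}

\begin{document}

\title{Legendrian closed braids in $S^1\times S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Legendrian links in the tight $S^1\times S^2$ that are smoothly closed braids. The classical invariants suffice for all iterated torus knots, but not for all knots on four strands. Every closed braid with one component is transversely simple.
\end{abstract}

\maketitle

\section{Introduction}

A knot type is called Legendrian simple if its Legendrian representatives are determined by their classical invariants. In the standard $S^3$, the unknot \cite{EF} and the torus knots \cite{EH1} are simple. Iterated torus knots in $S^3$ are sometimes simple \cite{EH2,La} and sometimes not \cite{EH2,ELT}. Torus knots have also been treated in $J^1(S^1)$ \cite{DG1} and in universally tight lens spaces \cite{On,Zh}. Chen, Ding and Li \cite{CDL} proved that torus knots in the tight $S^1\times S^2$ are Legendrian simple, and Huang, Li and Xu \cite{HLX} coarsely classified their non-loose representatives. The nontrivial torus knots in $S^1\times S^2$ are closed braids with periodic monodromy. In this paper we classify Legendrian closed braids with arbitrary monodromy.

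Let $\theta$ be the coordinate on $S^1$, and let $x_3$ and $\phi$ be the height and the longitude on the unit sphere. The standard tight contact structure on $S^1\times S^2$ is
\[
\xi_{\st}=\ker\bigl(x_3\,\mathrm{d}\theta+(1-x_3^2)\,\mathrm{d}\phi\bigr).
\]
All links are oriented. The \emph{winding number} of a link is its class in $H_1(S^1\times S^2)=\Z$. We fix a nowhere zero section of $\xi_{\st}$ that does not depend on $\theta$. It defines the rotation number $\rot$ of a Legendrian link and the self-linking framing of a transverse knot. For each knot type of winding number at least $2$ we fix a framing, and write $\tw$ for the twisting of $\xi_{\st}$ relative to it along a Legendrian representative. This is well defined by Proposition~\ref{framing}.

For coprime $p,q$ with $q\ge2$, the \emph{$(p,q)$-cable} of a framed knot is the curve on the boundary of a tubular neighborhood that is homologous to $p$ meridians plus $q$ longitudes. An \emph{iterated torus knot} is obtained from $S^1\times\{\mathrm{pt}\}$ by cabling one or more times, with arbitrary coefficients. The main theorem of \cite{CDL} is the case of one cabling in the following statement.

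\begin{theorem}\label{iterated}
Every iterated torus knot in $(S^1\times S^2,\xi_{\st})$ is Legendrian simple: its Legendrian representatives are determined up to Legendrian isotopy by $\tw$ and $\rot$.
\end{theorem}

A \emph{closed $n$-braid} is a link smoothly isotopic to one that meets every sphere $\{\theta\}\times S^2$ transversely and positively in $n$ points. Legendrian examples come from fronts on the $(\theta,\phi)$-torus, as in \cite{Go}. A curve transverse to the circles $\theta=\mathrm{const}$ has a unique Legendrian lift, given by $\mathrm{d}\phi/\mathrm{d}\theta=-x_3/(1-x_3^2)$. Place $n$ horizontal strands at the positions $\phi=2\pi k/n$, $k\in\Z/n$. For $n\geq 2$, let $\sigma_k$ be the piece of front in which the strands at positions $k$ and $k+1$ cross. Let $\rho$ be the piece in which every strand advances by one position. A word $w$ in the letters $\sigma_k,\rho,\rho^{-1}$, read in the direction of $\theta$, closes up to the front of a Legendrian closed braid $L(w)$.

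\begin{theorem}\label{braids}
Every Legendrian closed $n$-braid in $(S^1\times S^2,\xi_{\st})$ is Legendrian isotopic to some $L(w)$. The links $L(w)$ and $L(w')$ are Legendrian isotopic if and only if $w$ and $w'$ are related by cyclic permutations, the relations
\begin{gather}
\rho\rho^{-1}=\rho^{-1}\rho=1,\qquad \sigma_k\rho=\rho\sigma_{k+1},\label{R0}\\
\sigma_k\sigma_l=\sigma_l\sigma_k\quad(l\ne k\pm1),\qquad
\sigma_k\sigma_{k+1}\sigma_k=\sigma_{k+1}\sigma_k\sigma_{k+1}\quad(n\ge3),\label{R1}\\
(\sigma_1\cdots\sigma_{k-1})\,\sigma_k^2\,(\sigma_{k+1}\cdots\sigma_{n-1})
=(\sigma_{k+1}\cdots\sigma_{n-1})\,\sigma_n^2\,(\sigma_1\cdots\sigma_{k-1})\quad(1\le k<n),\label{R2}
\end{gather}
and the relations \eqref{R2} with both sides read backwards.
\end{theorem}

These moves preserve the number $c$ of letters $\sigma_k$ and the exponent sum $p$ of $\rho$. So Legendrian isotopy is decided by a search through the $n^c$ words $\sigma_{k_1}\cdots\sigma_{k_c}\rho^p$.

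One might hope that Theorem~\ref{iterated} holds for all knots that are closed braids. Those on at most three strands are torus knots, and on four strands the statement already fails.

\begin{theorem}\label{nonsimple}
For $m\ge1$, the Legendrian closed $4$-braids $L(\sigma_1^{4a}\sigma_3^{4(m-a)}\rho)$, $0\le a\le m/2$, are knots with the same knot type, $\tw$ and $\rot$. No two of them are Legendrian isotopic.
\end{theorem}

The transverse version of the statement is true, even beyond closed braids. Call a knot \emph{coherent} if some nonseparating sphere meets it transversely in a nonempty set of points, all of the same sign.

\begin{theorem}\label{transverse}
Suppose that a knot in $S^1\times S^2$ meets a nonseparating sphere transversely in $a$ positive and $b$ negative points, with $a>b$. Then any two of its transverse representatives in $\xi_{\st}$ with the same self-linking framing become transversely isotopic after $b$ stabilizations each. In particular, every coherent knot is transversely simple.
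\end{theorem}

The plan of classifying cables by thickening solid tori is due to Etnyre and Honda \cite{EH2}. Our Proposition~\ref{thick} takes the place of their uniform thickness hypothesis. Etnyre and V\'ertesi \cite{EV} decomposed Legendrian braids in $D^2\times I$ and in $J^1(S^1)$ into building blocks, and the first assertion of Theorem~\ref{braids} is the spherical form of their result. The main work in that theorem is to show that the relations suffice. For general relations among bypasses on closed surfaces see \cite{Ti,BHH}; we argue directly, by Honda's state traversal \cite{Ho3}. Theorem~\ref{transverse} rests on a version for several strands of the Legendrian light bulb trick of \cite{Go,DG3}.

Section~2 collects the results that we quote. Section~3 treats cables and solid tori, and Section~4 classifies Legendrian braids in $I\times S^2$. The four theorems are proved in Section~5.

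\section{Classical invariants and convex surfaces}

\begin{proposition}[\cite{CCS}]\label{framing}
An isotopy from a knot to itself in an orientable $3$-manifold preserves its framings, unless the knot meets a nonseparating sphere transversely in exactly one point.
\end{proposition}

\begin{proposition}[\cite{FT,DG2}]\label{stable}
Smoothly isotopic Legendrian knots in a contact $3$-manifold become Legendrian isotopic after suitable positive and negative stabilizations $S_+$ and $S_-$.
\end{proposition}

Write $L\approx L'$ if a coorientation-preserving contactomorphism of $(S^1\times S^2,\xi_{\st})$ takes $L$ to $L'$.

\begin{proposition}\label{coarse}
Let $L\approx L'$ be Legendrian links of the same winding number $n\ne0$. Then $\rot(L)\equiv\rot(L')\bmod n$. If $\rot(L)=\rot(L')$, then $L$ and $L'$ are Legendrian isotopic.
\end{proposition}

\begin{proof}
The contactomorphism acts trivially on homology. By \cite{DG3} it is contact isotopic to a power of a contactomorphism $r_c$ that adds the winding number to $\rot$.
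\end{proof}

The number $\rot(L(w))$ is the exponent sum of $\rho$ in $w$. Indeed, $L(w)$ is never tangent to the meridians of the spheres $\{\theta\}\times S^2$. Their direction is a section of $\xi_{\st}$ away from the poles, and it turns once along a loop around the north pole.

We use the standard tools of convex surface theory \cite{Gi1,Ho1}: flexibility, Legendrian realization, edge rounding, the bypass given by a boundary-parallel dividing arc, and the imbalance principle. A convex surface $F$ with Legendrian boundary, dividing set $\Gamma$ and regions $R_\pm$ satisfies $\chi(R_+)-\chi(R_-)=\rot(\partial F)$. A trivial bypass gives an $I$-invariant layer \cite{Ho3}.

We also use \emph{discretization} \cite{Ho3}, in two forms. First, convex surfaces that are isotopic relative to their Legendrian boundary are related by finitely many convex isotopies and bypass attachments. Second, a contact structure on $I\times F$ that has convex ends and is invariant near $I\times\partial F$ is a stack of bypass layers.

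\section{Legendrian cables and solid tori}

In this section cables are framed by the cabling torus. Slopes are normalized so that the standard neighborhood $N(L)$ of a Legendrian knot $L$ has slope $\tw(L)$.

\subsection{Cables in a standard neighborhood}

\begin{proposition}\label{range}
Let $L$ be a Legendrian knot with $\tw(L)=a$ and $\rot(L)=b$. The Legendrian $(p,q)$-cables of $L$ in $N(L)$ are classified by $t=\tw$ and $r=\rot$. A pair $(t,r)$ occurs if and only if
\begin{gather}
t+r\le q(a+b)-p,\qquad t-r\le q(a-b)-p,\label{cone}\\
t+r\equiv p+q(a+b)\bmod2,\qquad t+\dist\bigl(r,\ \pm p+q(a+b)+2q\Z\bigr)\le0.\label{lattice}
\end{gather}
\end{proposition}

\begin{proof}
These are the $(s,q)$-torus knots in $J^1(S^1)$ with $s=p-qa$, and their rotation number there is $r_0=r-qb$. They are classified by $(t,r_0)$ according to \cite[Theorem 3.3]{DG1}; see also \cite[Section 3]{CDL}. By the proof of that theorem they are the stabilizations of the following knots. For $s>0$ there is one knot, with $(t,r_0)=(-s,0)$. For $s<0$ there is one knot with $t=0$ for each $r_0\in(\pm s+2q\Z)\cap[s,-s]$. In both cases the resulting pairs are those with
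\[
t+r_0\equiv s\bmod 2,\qquad t+|r_0|\le-s,\qquad t+\dist(r_0,\pm s+2q\Z)\le0.
\]
Substituting for $s$ and $r_0$ gives the statement.
\end{proof}

\subsection{Thickening solid tori}

Let $N\subset(S^1\times S^2,\xi_{\st})$ be a solid torus with convex boundary. A \emph{thickening} of $N$ is a concentric solid torus with convex boundary that contains $N$. Let $2d(N)$ be the geometric intersection number of the meridian with the dividing set. By tightness $d(N)\ge1$, and if $d(N)=1$ then $N$ is a standard neighborhood of a Legendrian knot \cite{Ho1}.

A meridional ruling curve has $|\rot|\le d(N)-1$. We call $N$ \emph{extremal} if equality holds. This is the case if all dividing arcs of a convex meridian disk are boundary-parallel, that is, each cuts off a half-disk containing no other arc.

\begin{lemma}\label{extremal}
An extremal solid torus $N$ with coherent core thickens to a standard neighborhood of a Legendrian knot.
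\end{lemma}

\begin{proof}
Suppose that $d=d(N)\ge2$. The exterior of $N$ contains a convex planar surface $P$ bounded by $n\geq1$ meridional ruling curves, all oriented alike. It has $nd$ dividing arcs, so
\[
\chi(R_+)+\chi(R_-)=2-n+nd,\qquad |\chi(R_+)-\chi(R_-)|=n(d-1).
\]
Hence one of $R_\pm$ has at least $1+n(d-1)$ disk components. By tightness each of these disks is adjacent to a dividing arc. Since $2+2n(d-1)>nd$, one of them is adjacent to only one arc.

This gives a bypass along a meridian, and so a thickening $N'$ with $d(N')<d$. The meridional ruling curve of $N$ is obtained from that of $N'$ by $d-d(N')$ stabilizations, so $N'$ is again extremal. We repeat until $d=1$.
\end{proof}

Now let the core of $N$ be a cable of a coherent knot. Let $f\subset\partial N$ be the longitude given by the cabling torus. Let $A$ be the part of that torus outside $N$, an annulus bounded by two copies of $f$.

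\begin{lemma}\label{annulus}
The slope of $\partial N$ is at most $0$. Suppose that it is negative, that $A$ is convex and bounded by ruling curves, and that every dividing arc of $A$ joins its two boundary components. Then $N$ is extremal.
\end{lemma}

\begin{proof}
Pass to a cyclic cover of $S^1\times S^2$ whose degree is a multiple of the winding number of $N$. The cover is tight. Since $q\ge2$, a lift $\widetilde A$ of $A$ joins two distinct lifts $N_1,N_2$ of $N$. After enlarging the cover, the slope of $\partial N_i$ is an integer $e$. Then each $N_i$ has a Legendrian core of twisting $e$ relative to an annulus between the two cores. The Bennequin--Eliashberg inequality \cite{El} gives $2e\le0$, which proves the first assertion.

For the second we may assume that $d=d(N)\ge2$. We use three steps.

\textbf{Step 1}. We join $N_1$ and $N_2$ into one solid torus.

Let $-k$ be the twisting of the lifted ruling curves parallel to $f$, so that $\partial N_i$ has slope $-k/d$. Let $\widehat N$ be a thin neighborhood of $N_1\cup\widetilde A\cup N_2$. By edge rounding, it is a solid torus with $d(\widehat N)=2d-1$ and slope $-k/(2d-1)$. Enlarge the cover so that $d$ and $2d-1$ divide $k$. The dividing sets of $\partial N_1$, $\partial N_2$ and $\partial\widehat N$ then consist of $2d$, $2d$ and $4d-2$ longitudes.

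Put $Y=\widehat N\setminus\Int(N_1\cup N_2)=S^1\times\Sigma$, where $\Sigma$ is a pair of pants bounded by meridians of the three solid tori. The surfaces $\partial N_i$ and $\widetilde A$ may be ruled by Legendrian curves parallel to $f$. So the contact structure on $Y$ may be taken tangent to the circle fibers. In such a structure the fibers have maximal twisting in their isotopy class \cite[Lemme 3.6]{Gi2}.

\textbf{Step 2}. We describe the convex copies of $\Sigma$ bounded by meridional ruling curves.

None of them has a boundary-parallel dividing arc. Such an arc would give a bypass that removes two dividing curves from a boundary torus of $Y$, and hence a fiber of twisting greater than $-k$. The numbers of endpoints now determine the dividing set up to twisting along $\partial\Sigma$. One arc $c$ joins the two inner boundary circles, and $2d-1$ parallel arcs join each inner circle to the outer one. The complementary regions are quadrilaterals and two hexagons.

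Consider a nontrivial bypass between two such copies. Its attaching arc meets three dividing arcs $u,c',v$. The bypass joins $u$ to $c'$ on one side of the attaching arc, and $c'$ to $v$ on the other. No boundary-parallel arc is created, so both halves of the attaching arc cross hexagons. Hence $c'=c$. For the same reason $u$ and $v$ end on different inner circles, say on $\partial N_1$ and $\partial N_2$, next to the endpoints of $c$. The new arc between the inner circles joins these ends of $u$ and $v$. Thus both endpoints of $c$ advance by one place, in the same rotational sense.

Cut $Y$ along $\Sigma$, and choose a product structure in which the dividing curves on the sides are vertical. The regluing map has $k/d$ Dehn twists along each inner circle. By discretization, the endpoints of $c$ therefore travel at least once around the inner circles, by steps of the above kind.

\textbf{Step 3}. We fill in convex meridian disks $D_i$ of $N_i$.

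In a tight solid torus with longitudinal dividing curves, all convex meridian disks bounded by ruling curves have the same dividing set \cite[Section 4]{Ho2}. This applies to $N_1$, $N_2$ and $\widehat N$. So no bypass from Step 2 changes the dividing set of the meridian disk $\Sigma\cup D_1\cup D_2$ of $\widehat N$. Hence $u,c,v$ do not lie on three distinct dividing arcs of this disk. Either an arc of $D_1$ joins the adjacent endpoints of $u$ and $c$, or an arc of $D_2$ joins the adjacent endpoints of $c$ and $v$.

Each of the $2d$ steps of a full turn thus yields a boundary-parallel arc in $D_1$ or $D_2$. These arcs are distinct because $d\ge2$. The two disks have only $2d$ arcs in all, so every arc is boundary-parallel. Hence $N$ is extremal.
\end{proof}

\begin{proposition}\label{thick}
If the core of $N$ is a cable of a coherent knot, then $N$ has a thickening whose dividing curves are longitudes.
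\end{proposition}

\begin{proof}
Replace $N$ by a thickening whose dividing set has the least intersection number with $f$. If this number is zero, we are done. Otherwise make $A$ convex, with ruling curves as boundary. A boundary-parallel dividing arc on $A$ would give a bypass that lowers the intersection number. So Lemma~\ref{annulus} applies, and $N$ is extremal. A cable of a coherent knot is coherent, so Lemma~\ref{extremal} finishes the proof.
\end{proof}

\begin{proposition}\label{standard}
Let $K$ be a cable of a coherent knot, and let $K'$ be the $(p,q)$-cable of $K$. Every Legendrian knot $L'$ of type $K'$ is Legendrian isotopic to a $(p,q)$-cable in $N(L)$ for some Legendrian knot $L$ of type $K$.
\end{proposition}

\begin{proof}
Lemma~\ref{annulus}, applied to $N(L')$, gives $\tw(L')\le0$. Stabilization can be performed inside $N(L)$, so we may assume that $L'$ does not destabilize. The same inequality lets us make the cabling torus $T\supset L'$ convex. By Proposition~\ref{thick}, $T$ is parallel to the boundary of a larger solid torus $V$ of type $K$ with longitudinal dividing curves.

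Suppose that $T$ and $\partial V$ have different slopes. Annuli from a Legendrian divide of $T$ to ruling curves of $\partial V$ give bypasses that reduce the number of dividing curves of $\partial V$ to two. The resulting standard neighborhood contains $T$.

Suppose that the slopes are equal. Inside $T$ there is a parallel convex torus $T'$ of the same slope with two dividing curves. If $T$ had more than two, the imbalance principle for an annulus from $L'$ to a ruling curve of $T'$ would destabilize $L'$. So $T$ bounds a standard neighborhood, which we enlarge slightly.
\end{proof}

\section{Legendrian braids in $I\times S^2$}

A \emph{slab} is a tight contact structure on $I\times S^2$ together with $n$ labeled Legendrian arcs that smoothly form a braid. We require a contact vector field near the boundary that points upwards and is tangent to the arcs. The endpoints of the arcs then lie on the dividing circles $\Gamma=\partial R_+$ of the two boundary spheres, and each circle orders the labels cyclically. We identify slabs that differ by a diffeomorphism and a deformation through slabs.

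Two slabs can be stacked when the cyclic orders match. The identification of the marked spheres is unique up to isotopy, so the product is well defined by flexibility. It is tight by the uniqueness of the tight structure on $I\times S^2$ \cite{El}. A slab is determined by its \emph{exterior} $H=I\times P$, the complement of standard neighborhoods of the strands.

A \emph{diagram} is a word in the $\sigma_k$ with labeled strands, up to a common shift of positions. It defines a slab. Write $\sim$ for the equivalence relation generated by \eqref{R1}, \eqref{R2} and the reverse of \eqref{R2}, with the indices shifted arbitrarily.

\begin{proposition}\label{slabs}
Every slab is given by a diagram, which is unique up to $\sim$.
\end{proposition}

It is convenient to name strands rather than positions. If a block $A$ of consecutive strands immediately precedes a block $B$, let $[A|B]$ be the diagram in which $A$ moves forward across $B$. For the cyclic order $i\,E\,j\,F$, relation \eqref{R2} reads
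\begin{equation}\label{clasp}
[i|Ej]\,[j|iF]\sim[j|Fi]\,[i|jE].
\end{equation}
The reversed relations are the mirror images of these under $\phi\mapsto-\phi$. We shall use the word property of the affine symmetric group \cite[Theorem 3.3.1 and Section 8.3]{BB} in the following form.
\begin{itemize}
\item[$(*)$] Two diagrams are related by \eqref{R1} if their lifts to $I\times\R$ join the same endpoints and no two lifted strands cross twice.
\end{itemize}

Given a slab and labels $i\ne j$, forget the other strands. Join the strands $i$ and $j$ by a band $I\times(\text{arc})$ whose ends lie on the dividing circles. Let $\ell_{ij}$ be minus the total twisting of the contact planes along the two strands, relative to the band. Rotating the band about the two strands changes their twistings by opposite amounts. So $\ell_{ij}$ depends only on the framed braid and the two dividing circles. Equivalently, it is the number of Dehn twists by which the dividing sets of the bottom and top annuli differ, when these are identified using the contact framings.

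The integer $\ell_{ij}$ is additive under stacking. At a crossing of $i$ and $j$ the band makes a right-handed half twist, and each strand contributes $\frac12$. Hence, for a diagram, $\ell_{ij}$ is the number of crossings between $i$ and $j$.

\subsection{Bypasses}

Consider a bypass attached to $P$. Let its attaching arc meet $\Gamma$ successively in $p_1,p_2,p_3$, and orient the arc so that this is also their cyclic order on $\Gamma$. The three points cut the labels into blocks, in the order $p_1Ap_2Bp_3C$. The bypass turns $\Gamma$ either into three circles or into one circle with cyclic order $BAC$, according to the sign of the hemisphere containing the half $p_1p_2$; see \cite[Section 1.3]{Ho3}. Tightness excludes the first case. So the first halves of all attaching arcs lie in the hemisphere of one fixed sign.

Denote the bypass layer by $b(A,B)$. It is trivial if $A$ or $B$ is empty, and otherwise it is determined by $A$ and $B$. By discretization every slab is a product of such layers.

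\begin{lemma}\label{layer}
The layer $b(A,B)$ is the slab of the diagram $[A|B]$.
\end{lemma}

\begin{proof}
Forgetting strands shows that $\ell_{ij}(b(A,B))=0$ unless one of $i,j$ is in $A$ and the other is in $B$. In that case it equals a universal integer $\ell_0$. Write the slab of a single crossing $[i|j]$ as a product of layers. Comparing the numbers $\ell$, we see that $\ell_0=1$ and that exactly one layer is nontrivial, with blocks $\{i\}$ and $\{j\}$. For $n\ge3$ the cyclic order shows that this layer is $b(i,j)$. The case $n=2$ follows by forgetting a strand.

Two attaching arcs $p,q$ with their points in the order $p_1A_1q_1A_2q_2p_2Bp_3q_3C$ are disjoint, and $q$ becomes trivial once $p$ is attached. Attaching them in both orders gives $b(A_1A_2,B)=b(A_2,B)\,b(A_1,B)$. Likewise $b(A,B_1B_2)=b(A,B_1)\,b(A,B_2)$. The lemma follows by induction.
\end{proof}

\begin{lemma}\label{commute}
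Attaching two disjoint bypasses in a slab in the two possible orders gives equivalent diagrams.
\end{lemma}

\begin{proof}
Let $p$ and $q$ be the attaching arcs, and let $A,B,C$ also denote the three arcs of $\Gamma$ cut out by $p$. The chords $p_1p_2$ and $q_1q_2$ are disjoint in one hemisphere, and $p_2p_3$ and $q_2q_3$ are disjoint in the other. So the arcs containing $q_1,q_2,q_3$ are one of
\[
AAA,\quad BBB,\quad CCC,\quad AAC,\quad CBB,\quad CCA,\quad BCC,\quad BCA.
\]
In the last case attaching $p$ reverses the cyclic order of the $q_i$, and attaching $q$ then disconnects $\Gamma$. This is impossible. Up to exchanging $p$ and $q$, the other cases give three possibilities for the six points.

(a) The points $q_1,q_2,q_3$ are consecutive, in this order. Then the crossings of $q$ take place within one block of $p$, and $(*)$ applies.

(b) The points $p_1,p_2$ are consecutive, and so are $q_2,q_3$. In either order, the block between $p_1$ and $p_2$ moves forward to $p_3$, the block between $q_2$ and $q_3$ moves backward to $q_1$, and the other strands stay fixed. Again $(*)$ applies.

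(c) Up to mirror image, the points and the blocks between them are in the order
\[
p_1\,X\,p_2\,U\,q_3\,E\,q_1\,Z\,q_2\,V\,p_3\,F.
\]
We must show that
\begin{equation}\label{cabled}
[X|UEZV]\,[Z|VXFU]\sim[Z|VFXU]\,[X|UZEV].
\end{equation}
First let $U$ and $V$ be empty. The claim is trivial if $X$ or $Z$ is empty, and it is \eqref{clasp} if both are single strands. If it holds for $X_1$ and for $X_2$, then for $X=X_1X_2$ we get
\begin{align*}
[X|EZ]\,[Z|XF]&\sim[X_2|EZ]\,[X_1|EZ]\,[Z|X_1X_2F]\sim[X_2|EZ]\,[Z|X_2FX_1]\,[X_1|ZE]\\
&\sim[Z|FX_1X_2]\,[X_2|ZE]\,[X_1|ZE]\sim[Z|FX]\,[X|ZE].
\end{align*}
The claim is symmetric in $(X,E)$ and $(Z,F)$, so it follows by induction. For general $U$ and $V$, the relations \eqref{R1} turn the two sides of \eqref{cabled} into
\[
[X|U]\cdot[X|EZ]\,[Z|XVFU]\cdot[X|V]\quad\text{and}\quad[X|U]\cdot[Z|VFUX]\,[X|ZE]\cdot[X|V].
\]
These are equivalent by the case just proved, with $VFU$ in place of $F$.
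\end{proof}

\subsection{Proof of Proposition~\ref{slabs}}

Existence follows from Lemma~\ref{layer}. The relations \eqref{R1} are Legendrian isotopies of fronts. The two sides of \eqref{clasp}, and of its mirror image, give the same slab because they come from two disjoint bypasses as in case (c).

It remains to prove uniqueness. For $n=1$ there is nothing to prove. For $n=2$, relation \eqref{clasp} makes every diagram equivalent to some $[1|2]^x[2|1]^y$. The slab determines $x+y=\ell_{12}$. It also determines $x-y$, which is the difference of the rotation numbers of the two components obtained by closing up each strand.

Let $n\ge3$, and argue by induction on $\ell=\sum_{i<j}\ell_{ij}$. Let $W$ be a slab. If at most one $\ell_{ij}$ is nonzero, then $W$ has only one diagram. So assume that at least two are nonzero. We use four steps.

\textbf{Step 1}. We assign a class of diagrams to each nontrivial bypass $\beta$ along the bottom of $W$.

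The bypass gives a factorization $W=b(A,B)\,W_1$ with $\ell(W_1)<\ell(W)$. By induction $W_1$ has a diagram $w_1$ that is unique up to $\sim$. Let $e(\beta)$ be the class of $[A|B]\,w_1$. If $\beta$ and $\beta'$ are disjoint, we can split off both, and Lemma~\ref{commute} gives $e(\beta)=e(\beta')$.

\textbf{Step 2}. We construct disks that carry such bypasses.

Round the corners of the exterior $H$. The annulus in $\partial H$ around each strand has two dividing arcs, running from bottom to top. Choose $i,j$ with $\ell_{ij}>0$ and a sign $\epsilon$. Join the holes $i$ and $j$ of the top surface by an arc in its hemisphere $R_\epsilon$, and continue this arc down the two annuli without meeting the dividing set. Close it up by an arc $\delta$ in the bottom surface so that the resulting curve bounds a disk in $H$. This determines $\delta$ up to isotopy relative to its endpoints. Choose $\delta$ to meet the dividing set minimally, in $m$ points.

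Realize the curve as a Legendrian curve with a neighborhood in $\partial H$ ruled by parallel copies. A convex disk $D$ bounded by it will be called a \emph{rectangle of type} $(i,j,\epsilon)$.

We claim that $m\ge4$. Filling in the other strands turns $H$ into a solid torus with meridian $\partial D$ and two dividing curves. By the description of $\ell_{ij}$ through Dehn twists, each dividing curve has intersection number $\pm(\ell_{ij}+\kappa)$ with $\partial D$, where $\kappa$ is a universal integer. Every value $\ell_{ij}\ge0$ occurs in some slab, and by tightness the intersection number is never zero. So $\kappa\ge1$ and $m\ge2(\ell_{ij}+1)\ge4$.

Thus $D$ has at least two boundary-parallel dividing arcs. The endpoints of the dividing arcs of $D$ alternate with the $m$ points on $\delta$, so exactly one of them lies on the segment of $\partial D$ that passes over the top. Any boundary-parallel arc avoiding this endpoint gives a bypass attached along a subarc of $\delta$. It is nontrivial, since an empty block $A$ or $B$ would give a bigon between $\delta$ and $\Gamma$. We call it a \emph{bypass of $D$}.

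\textbf{Step 3}. We show that $e$ takes the same value on all bypasses of all rectangles.

By Step 1, bypasses of disjoint rectangles have the same value. Comparing $D$ with a parallel copy shows that all bypasses of $D$ have one value $e(D)$.

Let $D$ and $D'$ have the same type, possibly in different representatives of $W$. By the uniqueness of minimal position, their boundaries are isotopic through curves transverse to the dividing set. By flexibility we may assume that the two disks lie in the same $H$ and have the same boundary. They are isotopic relative to it, because $H$ is a handlebody. By discretization it is enough to consider the case where $D'$ is a small convex perturbation of $D$, or is obtained from $D$ by a bypass on one side. In either case a parallel copy of $D$, pushed off on a suitable side, is disjoint from both. So $e(D)=e(D')$.

Finally, any two types $(i,j,+)$ and $(i',j',-)$ are realized by disjoint rectangles. Their arcs on the top and on the annuli are disjoint, and projecting these arcs to the bottom gives disjoint arcs $\delta,\delta'$, which can be put in minimal position simultaneously. Hence all types give the same class $e(W)$.

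\textbf{Step 4}. We show that every diagram $w$ of $W$ represents $e(W)$.

Write $w=w'[k|l]$, and let $W'$ be the slab of $w'$. Choose $\{i,j\}\ne\{k,l\}$ with $\ell_{ij}(W)>0$; then also $\ell_{ij}(W')>0$. The slab $W$ is obtained by attaching a bypass to the top of $W'$. The attaching arc cuts off only $k$ in one hemisphere and only $l$ in the other. One of $k,l$ is not in $\{i,j\}$. In the corresponding hemisphere $R_\epsilon$ we can join $i$ to $j$ without meeting the attaching arc. So $W'$ has a rectangle $D$ of type $(i,j,\epsilon)$ that is also a rectangle of $W$.

Let $\beta$ be a bypass of $D$. It gives $W'=b(A,B)\,W''$, and by induction $w'\sim[A|B]\,w''$ for a diagram $w''$ of $W''$. The complement of the layer of $\beta$ in $W$ has the diagram $w''[k|l]$. Hence $w\sim[A|B]\,w''[k|l]$ represents $e(\beta)=e(W)$. \qed

\begin{proposition}\label{lightbulb}
Orient all strands of the trivial slab upwards. Stabilizing every strand once positively gives the same slab as stabilizing every strand once negatively.
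\end{proposition}

\begin{proof}
For $n=1$ there is only one slab, so let $n\ge2$. Stabilizing the strand $i$ gives $\ell_{ij}=1$ for all $j\ne i$, and leaves the other numbers $\ell_{jk}$ zero. So the result is $[i|B]$ or $[B|i]$, where $B$ consists of all the other strands. The two signs give different slabs, as one sees from differences of rotation numbers after closing up. By symmetry, the matching of signs with these two diagrams does not depend on $i$.

The two slabs in the statement therefore have the diagrams $(\sigma_1\cdots\sigma_{n-1})^n$ and $(\sigma_{n-1}\cdots\sigma_1)^n$. Both are positive words for the full twist, so they are related by \eqref{R1}.
\end{proof}

\section{Legendrian closed braids in $S^1\times S^2$}

We now prove the four theorems.

\begin{proof}[Proof of Theorem~\ref{iterated}]
We use induction on the number of cablings, starting from \cite[Theorem 1.2]{CDL}. Let $K$ be a Legendrian simple iterated torus knot. Let $L_1'$ and $L_2'$ be Legendrian representatives of its $(p,q)$-cable with the same invariants $(t,r)$. By Proposition~\ref{standard}, we may assume that $L_i'$ is a cable in $N(L_i)$ with $L_i$ of type $K$.

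Put $a_i=\tw(L_i)$ and $b_i=\rot(L_i)$. By Proposition~\ref{stable}, $a_1+b_1\equiv a_2+b_2\bmod2$. The stabilization $S_+$ lowers $\tw-\rot$ by $2$ and fixes $\tw+\rot$, while $S_-$ does the reverse. So each of $L_1,L_2$ has a stabilization whose invariants $(a_3,b_3)$ satisfy
\[
a_3+b_3=\min(a_1+b_1,\,a_2+b_2),\qquad a_3-b_3=\min(a_1-b_1,\,a_2-b_2).
\]
Since $K$ is simple, these two stabilizations are the same Legendrian knot $L_3$.

The pair $(t,r)$ satisfies \eqref{cone} for $L_1$ and $L_2$, hence for $L_3$. Condition \eqref{lattice} depends only on the parity of $a+b$. By Proposition~\ref{range} there is a cable $L_3'\subset N(L_3)$ with invariants $(t,r)$. For $i=1,2$, a contact isotopy places $N(L_3)$ concentrically inside $N(L_i)$. There $L_3'$ is Legendrian isotopic to $L_i'$, again by Proposition~\ref{range}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{braids}]
Let $L$ be a Legendrian closed $n$-braid. A \emph{cross-section} of $L$ is a convex sphere $S$ that is a fiber in some closed braid position of $L$ and has a transverse contact vector field tangent to $L$. We obtain one by making a punctured fiber convex in the exterior of $N(L)$, with meridional ruling curves as boundary, and adding meridian disks.

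Cutting along $S$ gives a slab and a bijection between its top and bottom endpoints that preserves the cyclic order. By Proposition~\ref{slabs} these data are described by a word $u\rho^p$, where $u$ is a word in the $\sigma_k$ and $p$ is determined modulo $n$. Gray stability gives $L\approx L(u\rho^p)$. By Proposition~\ref{coarse} we may take $p=\rot(L)$, and then $L$ is Legendrian isotopic to $L(u\rho^p)$. This proves the first assertion.

A cyclic permutation of $w$ translates $L(w)$ in the $\theta$-direction. The relations preserve the slab, the bijection and the exponent sum of $\rho$. By Proposition~\ref{coarse} they preserve the Legendrian isotopy class.

Conversely, by Proposition~\ref{slabs}, a cross-section $S$ determines the word $u\rho^{\rot(L)}$ up to the relations and conjugation by $\rho$. For $L(w)$, the cross-section $\theta=0$ returns $w$. So it suffices to show that any two cross-sections $S,S'$ of $L$ give words related by the moves.

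In the exterior of $L$ they give fibers of two fibrations in the same cohomology class, and such fibers are isotopic \cite{Th}. Thus $S$ and $S'$ are isotopic through spheres transverse to $L$. The motion of the intersection points along $L$ extends to a contact isotopy preserving $L$. Near these points all the spheres are transverse to a contact vector field tangent to $L$. We may therefore assume that the isotopy is fixed near $L$. By discretization it remains to treat the case where $S'$ is obtained from $S$ by one bypass in the exterior of $L$. The two slabs are then $bW$ and $Wb$, where $b$ is the bypass layer and $W$ is the rest. Their words differ by a cyclic permutation, up to the relations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonsimple}]
Each word induces a $4$-cycle, so each link is a knot, with $\rot=1$.

The braids $\sigma_1^2$ and $\sigma_3^2$ give the same Dehn twist of the four-punctured sphere. The kernel of the map from the spherical braid group to the mapping class group is central of order two. Hence $\sigma_1^4$ and $\sigma_3^4$ are isotopic spherical braids, and the knots are smoothly isotopic. Suppose that the braid isotopy changes the contact framing of strand $i$ by $k_i$. Both braids have $\ell_{13}=\ell_{24}=0$, so $k_1+k_3=k_2+k_4=0$. Thus the knots have the same $\tw$.

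Repeat one of the words periodically, and eliminate $\rho$ by shifting indices. We obtain a bi-infinite word made of syllables of length $4m$, alternately in $\sigma_1,\sigma_3$ and in $\sigma_2,\sigma_4$. In each syllable the two letters occur $4a$ and $4(m-a)$ times, in some order. Consider either side of a three-letter relation in \eqref{R1}, of \eqref{R2}, or of the reverse of \eqref{R2}. It has at most four letters, and the parity of the index changes twice along it. So it does not occur in such a word. The commutation relations only permute letters within syllables. Hence the unordered pair $\{a,m-a\}$ is preserved by all moves, and Theorem~\ref{braids} distinguishes the knots.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{transverse}]
Let $T,T'$ be the transverse knots and $L,L'$ Legendrian approximations of them. Recall that $S_-$ preserves the transverse push-off, while $S_+$ stabilizes it and lowers its self-linking framing by $2$ \cite{EH1}.

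If the knot meets some nonseparating sphere exactly once, it is $S^1\times\{\mathrm{pt}\}$ up to orientation, by the light bulb theorem. Its Legendrian representatives are determined by $\rot$ \cite[Theorem 1.1]{CDL}. So $L$ and $L'$ have a common negative stabilization, and $T$ is transversely isotopic to $T'$.

Otherwise Proposition~\ref{framing} applies. By Proposition~\ref{stable}, after negative stabilizations of $L$ and $L'$, some $S_+^kL$ is Legendrian isotopic to some $S_+^{k'}L'$. Since $T$ and $T'$ have the same self-linking framing, $k=k'$. Hence $\rot(L)=\rot(L')$. Increasing $k$, we may assume that $k=b+j(a-b)$ with $j\ge0$.

For any Legendrian representative $\Lambda$ of the knot type, make the given sphere convex, with a transverse contact vector field tangent to $\Lambda$. A neighborhood of it is a trivial slab, in which $a$ strands of $\Lambda$ run upwards and $b$ run downwards. Reversing a strand exchanges the signs of its stabilizations. So Proposition~\ref{lightbulb} gives
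\[
S_+^aS_-^b\Lambda\approx S_+^bS_-^a\Lambda .
\]
Applying this $j$ times to each of $L$ and $L'$, we get
\[
S_+^bS_-^kL\approx S_+^kS_-^bL\approx S_+^kS_-^bL'\approx S_+^bS_-^kL'.
\]
The outer knots have the same rotation number and the same nonzero winding number. By Proposition~\ref{coarse} they are Legendrian isotopic. Their transverse push-offs are the $b$-fold stabilizations of $T$ and $T'$.
\end{proof}

We end with the values taken by the invariants in Theorem~\ref{iterated}. For the $(p,q)$-torus knot, framed by the Heegaard torus, the maximal $\tw$ is $0$, the rotation numbers at the maximum form the set $\pm p+2q\Z$, and all other representatives destabilize \cite[Section 4]{CDL}. The general case follows recursively.

\begin{proposition}
Every Legendrian iterated torus knot is a stabilization of one with maximal $\tw$. Let $K$ be an iterated torus knot, framed so that its maximal $\tw$ is $0$, and let $\mathcal R$ be the set of rotation numbers at the maximum. Frame the $(p,q)$-cable of $K$ by the cabling torus.
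\begin{enumerate}
\item If $p>0$, its maximal $\tw$ is $-p$, and the rotation numbers at the maximum form the set $q\mathcal R$.
\item If $p<0$, its maximal $\tw$ is $0$, and the rotation numbers at the maximum form the set
\[
\{qb\pm(p+2lq):\ b\in\mathcal R,\ l\in\Z,\ 0\le l<-p/q\}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Assume the first assertion for $K$. A standard neighborhood of a stabilization of $L$ can be placed inside $N(L)$. So in Proposition~\ref{standard} we may take $\tw(L)=0$ and $\rot(L)\in\mathcal R$. All assertions for the cable now follow from the list in the proof of Proposition~\ref{range}, with $s=p$.
\end{proof}

\end{document}
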